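\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\DeclareMathOperator{\size}{size}

\begin{document}
\begin{frontmatter}
\title{Long Directed Cycle Is Almost as Easy as $k$-Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In {\sc Long Directed Cycle (LDC)} we must decide whether a digraph $G$ has a simple cycle on $k$ or more vertices. Known algorithms take time $2^{\Omega(k)}$ even if paths on exactly $k$ vertices can be found for free. We remove this obstacle. If {\sc $k$-Path} with prescribed ends can be solved in time $T(G,k)$, then for every integer $m\geq1$, {\sc LDC} can be solved in time $O^*(\max\{T(G,6(m+1)k),2^{O(k/m)}\})$. Hence subexponential algorithms, and algorithms with base arbitrarily close to $1$, carry over from {\sc $k$-Path} to {\sc LDC} on every class of digraphs. We obtain randomized running times $O^*(2^{\tilde O(k^{2/3})})$ on minor-free digraphs and $O^*(2^{O(\sqrt k\log^2k)})$ on planar digraphs. On general digraphs, we prove that {\sc LDC} has a deterministic subexponential parameterized algorithm if and only if $\mathsf{FPT}=\mathsf{W[1]}$.
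\end{abstract}
\end{frontmatter}

\section{Introduction}

The input to {\sc Long Directed Cycle (LDC)} is a digraph $G=(V,E)$ and a parameter $k$. The task is to decide whether some simple cycle of $G$ has $k$ or more vertices. Its better understood relative is {\sc $k$-Path}, where we look for a simple path on exactly $k$ vertices. A solution to {\sc $k$-Path} is small, whereas the smallest solution to {\sc LDC} may pass through most of the graph. Zehavi~\cite{zehavi} showed that an algorithm for {\sc $k$-Path} with running time $T(G,k)$ solves {\sc LDC} in randomized time $O^*(\max\{T(G,2k),4^k\})$.\footnote{$O^*$ suppresses polynomial factors, and $\tilde O$ suppresses factors polylogarithmic in $k$. As in~\cite{zehavi}, an algorithm for {\sc $k$-Path} is also given the first and the last vertex of the path. We assume that $T(G,k)$ is nondecreasing in $k$.} The second term pays for large solutions, and it remains $4^k$ however fast the {\sc $k$-Path} algorithm is. Are large solutions a real source of exponential hardness, or is {\sc LDC} fast whenever {\sc $k$-Path} is?

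We prove the latter. If the shortest solution has $t$ vertices, then a solution can be found in deterministic time $O^*(2^{O(k^2/t)})$, so the problem gets \emph{easier} as its solutions grow. More precisely, for every $m\geq1$ we solve {\sc LDC} in time
\[
O^*\big(\max\{T(G,6(m+1)k),\;2^{O(k/m)}\}\big)
\]
(Theorem~\ref{thm:main}). The {\sc $k$-Path} algorithm is only called on $G$ itself. This leads to three further results.
\begin{itemize}
\item On any class of digraphs, if {\sc $k$-Path} can be solved in time $(1+\varepsilon)^kn^{O_\varepsilon(1)}$ for every $\varepsilon>0$, then so can {\sc LDC} (Corollary~\ref{cor:transfer}).
\item {\sc LDC} can be solved in randomized time $O^*(2^{\tilde O(k^{2/3})})$ on $H$-minor-free digraphs. An additional topological argument gives $O^*(2^{O(\sqrt k\log^2k)})$ on planar digraphs (Theorem~\ref{thm:sparse}). To our knowledge, no $O^*(2^{o(k)})$ algorithm was known for either class.
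\item On general digraphs, {\sc LDC} can be solved in deterministic subexponential parameterized time exactly when $\mathsf{FPT}=\mathsf{W[1]}$ (Theorem~\ref{thm:w1}).
\end{itemize}

The algorithm of~\cite{zehavi} separates $k$ consecutive vertices of a shortest solution from the next $k$ vertices, which block all misleading shortcuts. It then finishes with two shortest-path computations. We keep this scheme, and show that $O(k^2/t)$ well chosen vertices already block all such shortcuts. The reason is that a misleading shortcut must travel backwards around the whole solution. If it could pass each of $\Theta(t/k)$ small obstacles, we could lengthen it near each of them and obtain a solution with fewer than $t$ vertices.

Gabow and Nie~\cite{gabow} proved that {\sc LDC} is fixed-parameter tractable. Representative families reduced the time to $O^*(6.75^{k+o(k)})$~\cite{flps,sz}, and the exchange arguments on a shortest solution that we use go back to~\cite{gabow,flps}. After~\cite{zehavi}, Fomin et al.~\cite{stpath} obtained deterministic time $O^*(4.884^k)$. Plugging the $O^*(2^k)$ algorithm of Williams~\cite{williams} or the deterministic $O^*(2^{k+o(k)})$ algorithm of Nederlof~\cite{nederlof} into~\cite{zehavi} gives base $4$. Subexponential algorithms for directed {\sc $k$-Path} are known on planar and minor-free digraphs~\cite{pattern,mpp}. Following the recent refutation of the Exponential Time Hypothesis, Ajaykrishnan et al.~\cite{undirected} gave subexponential algorithms for \emph{undirected} paths and long cycles. They also showed that such an algorithm for directed {\sc $k$-Path} would imply $\mathsf{FPT}=\mathsf{W[1]}$. Our reduction has one clear limitation: it multiplies the parameter by a constant. With a black box of base $2$, it therefore does not lower the base $4$ on general digraphs.

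Throughout, $n=|V|$ and $2\leq k\leq n$. Paths and cycles are directed and simple, and $|P|$ is the number of arcs of a walk $P$. A cycle is \emph{long} if it has at least $k$ vertices.

\section{Finding Short Barriers on a Large Solution}\label{sec:barrier}

Fix an integer $m\geq1$, and put $w=\lceil k/m\rceil$. We say that $(G,k)$ \emph{has an $m$-gap} if $G$ has a long cycle, and all of its long cycles have at least $6(m+1)k$ vertices. In this section, $(G,k)$ has an $m$-gap.

To break ties, give the $i$th arc of $G$ the weight $2^{|E|+1}+2^i$. Distinct arc sets then have distinct weights, and a set with fewer arcs is lighter. Let $C=v_0\to v_1\to\dots\to v_{t-1}\to v_0$ be the lightest long cycle. Then $t\geq6(m+1)k\geq12k$, and
\begin{equation}\label{eq:gap}
\text{every cycle with fewer than $t$ vertices has fewer than $k$ vertices.}
\end{equation}
Indices are read modulo $t$, and $C[i,j]$ is the path $v_i\to\dots\to v_j$. A \emph{barrier} is the vertex set of at most two subpaths of $C$, each on at most $w$ vertices. The goal of this section is the following lemma.

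\begin{lemma}\label{lem:barrier}
There are disjoint barriers $B$ and $B'$, and a subpath $W$ of $C-B$ on $k$ vertices, with the following properties.
\begin{itemize}
\item Each of the subpaths that form $B$ is the lightest path between its ends in $G-B'$.
\item $W$ is the lightest path between its ends in $G-B$.
\end{itemize}
\end{lemma}

We first describe how a path can move along $C$. A \emph{link} is a walk with at least one arc that has both ends on $C$ and no inner vertex on $C$. An \emph{ear} is a link that is a path. In particular, the arcs of $C$ are ears.

Let $P$ be an ear from $v_i$ to $v_j$, and let $d\in\{1,\dots,t-1\}$ be congruent to $j-i$ modulo $t$. If $|P|\geq d$, we call $P$ \emph{forward} and put $\delta(P)=d$. Otherwise, we call $P$ \emph{backward} and put $\delta(P)=d-t$. A backward ear forms a cycle with the subpath of $C$ from $v_j$ to $v_i$. The length of this cycle is
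\[
\size(P):=|P|+|\delta(P)|<t,
\]
so $\size(P)<k$ by~\eqref{eq:gap}.

A link $Q$ with distinct ends contains an ear with the same ends, and we let $\delta(Q)$ be the value of one such ear. For a closed link we put $\delta(Q)=0$. Thus every link $Q$ from $v_i$ to $v_j$ satisfies
\begin{equation}\label{eq:disp}
\delta(Q)\equiv j-i \pmod t\qquad\text{and}\qquad -k<\delta(Q)\leq|Q|.
\end{equation}

A backward ear $P$ \emph{lies on} the integer interval $[p,q]$ if it goes from $v_q$ to $v_p$ and $q-p=|\delta(P)|$. This determines the interval up to translation by multiples of $t$. We say that $P$ \emph{covers} the arcs of $C[p,q]$.

\begin{obs}\label{obs:merge}
Let $P$ and $P'$ be backward ears with a common inner vertex, and let $P$ lie on $[p,q]$. Then $P'$ lies on an interval $[p',q']$ such that some backward ear of size at most $\size(P)+\size(P')$ lies on $[\min\{p,p'\},\max\{q,q'\}]$.
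\end{obs}

\begin{proof}
Let $Q_1$ follow $P$ to the common vertex and then continue along $P'$. Let $Q_2$ follow $P'$ to that vertex and then continue along $P$. Both are links, and $|Q_1|+|Q_2|=|P|+|P'|<2k$. Choose the interval $[p',q']$ of $P'$ so that $p'-q=\delta(Q_1)$. Then
\[
p-q'=-(q-p)-(q'-p')-\delta(Q_1)\in(-4k,k).
\]
This number is congruent to $\delta(Q_2)\in(-k,2k)$. As $t\geq12k$, we get $p-q'=\delta(Q_2)$.

If one of the two intervals contains the other, then $P$ or $P'$ is the required ear. Otherwise, by symmetry, $p<p'$ and $q<q'$. Now $\delta(Q_2)<0$, so $Q_2$ contains a backward ear that lies on $[p,q']$. Since $\delta(Q_1)\leq|Q_1|$, its size is at most
\[
|Q_2|+(q-p)+(q'-p')+\delta(Q_1)\leq\size(P)+\size(P').\qquad\qed
\]
\end{proof}

A \emph{cover} is a set of backward ears that together cover all arcs of $C$. It is \emph{minimal} if no proper subset is a cover. Covers give cycles that run around $C$ in the wrong direction.

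\begin{obs}\label{obs:cover}
Let $\mathcal F$ be a minimal cover in which no two ears share an inner vertex. Then $G$ has a cycle of length $\sum_{P\in\mathcal F}\size(P)-t$ that contains every arc of $C$ covered by two ears of $\mathcal F$.
\end{obs}

\begin{proof}
List all intervals on which the ears of $\mathcal F$ lie as $[p_i,q_i]$, $i\in\mathbb Z$, sorted by their left ends. By minimality, no interval contains another, so both $p_i$ and $q_i$ strictly increase. Since $\mathcal F$ is a cover, $p_{i+1}\leq q_i$. Moreover, $q_i<p_{i+2}$, as otherwise the ear on $[p_{i+1},q_{i+1}]$ would be redundant. Hence the intervals $[p_{i+1},q_i]$ are pairwise disjoint, and they contain all arcs that are covered twice.

Follow the ear from $v_{q_{i+1}}$ to $v_{p_{i+1}}$, then $C[p_{i+1},q_i]$, then the ear from $v_{q_i}$ to $v_{p_i}$, and so on for one period. The result is a simple cycle. Its length is $\sum_P|P|+\sum_i(q_i-p_{i+1})$, where $i$ ranges over one period. The second sum equals $\sum_P|\delta(P)|-t$.\qed
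\end{proof}

Cut $[0,t]$ into $m+1$ intervals with integer ends, each of length at least $6k$, and call them \emph{sectors}. A walk $Q$ with both ends on $C$ is a concatenation of links $P_1,\dots,P_r$. A \emph{trace} of $Q$ is a sequence of integers $x_0,\dots,x_r$ such that $Q$ starts at $v_{x_0}$ and $x_i=x_{i-1}+\delta(P_i)$. By~\eqref{eq:disp}, $P_i$ ends at $v_{x_i}$.

A path $Q$ with both ends on $C$ \emph{crosses} the sector $[s,s']$ if $|Q|\leq k$ and some trace of $Q$ has an entry $\geq s'$ before an entry $\leq s$. A vertex set \emph{guards} a sector if it meets every path that crosses the sector. The backward ears of a crossing path cover all arcs of $C[s,s']$. So, to show that $B$ guards the sector, it suffices to find one arc of $C[s,s']$ such that every backward ear covering it has an end in $B$.

The next observation assigns a barrier to each sector. If the barrier fails to guard the sector, we get two overlapping ears that can be inserted into a cover.

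\begin{obs}\label{obs:pair}
Every sector $[s,s']$ has a barrier $B\subseteq V(C[s+1,s'-1])$ with the following property. Either $B$ guards the sector, or there are backward ears $A$ and $A'$, lying on $[p,q]$ and $[p',q']$, such that:
\begin{itemize}
\item[(a)] $s+k<p<p'<q<q'<s'-k$, $\;q-p'\geq w$, and $B\subseteq V(C[p',q])$.
\item[(b)] $A$ and $A'$ share no inner vertex.
\item[(c)] Let $N$ be a backward ear that lies on no subinterval of $[p,q']$. Then $N$ shares no inner vertex with $A$ or $A'$. If the ends of $N$ are outside $B$, then $N$ covers neither $v_{p'-1}\to v_{p'}$ nor $v_q\to v_{q+1}$.
\end{itemize}
\end{obs}

\begin{proof}
A \emph{pair} consists of backward ears $A$ and $A'$, lying on intervals $[p,q]$ and $[p',q']$ with $p\leq p'$, $q\leq q'$ and $q-p'\geq w$. We allow $A=A'$, and then call the pair \emph{single}. The \emph{hull} of the pair is $[p,q']$. Its length is less than $2k$. Put $c=s+3k$.

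Suppose first that no hull contains $c$. Then every backward ear $N$ covering $v_c\to v_{c+1}$ has $|\delta(N)|<w$, so it starts on $C[c+1,c+w]$. The vertex set of this path guards the sector, and we let it be $B$.

Otherwise, among the pairs whose hull contains $c$, choose one with the longest hull. Subject to this, choose a single pair if possible. The hull is contained in $(s+k,s'-k)$. Put
\[
B=V(C[p',p'+w-1])\cup V(C[q-w+1,q]).
\]
Every backward ear $N$ that lies on an interval $[x,y]$ satisfies
\begin{equation}\label{eq:max}
x<p\ \Longrightarrow\ y<p'+w,\qquad\qquad y>q'\ \Longrightarrow\ x>q-w.
\end{equation}
Indeed, suppose that $x<p$ and $y\geq p'+w$. If $y\leq q'$, then $N$ and $A'$ form a pair. If $y>q'$, then $N$ is a single pair. In both cases the new hull strictly contains $[p,q']$, a contradiction. The second implication is symmetric.

If $p=p'$, then by~\eqref{eq:max} every backward ear covering $v_{p-1}\to v_p$ starts in $B$. If $q=q'$, then every backward ear covering $v_q\to v_{q+1}$ ends in $B$. In either case $B$ guards the sector. So we may assume that (a) holds, and in particular that the pair is not single. If $A$ and $A'$ shared an inner vertex, Observation~\ref{obs:merge} would give a single pair with the same hull. This proves (b).

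Let $N$ be as in (c). Every interval $[x,y]$ on which $N$ lies has $x<p$ or $y>q'$. If $N$ shared an inner vertex with $A$ or $A'$, Observation~\ref{obs:merge} would give an ear whose interval contains both $[p',q]$ and such an interval $[x,y]$. As $q-p'\geq w$, this ear would violate~\eqref{eq:max}.

Finally, suppose that $N$ covers $v_{p'-1}\to v_{p'}$, say $x<p'\leq y$. Since $x<p'\leq q-w$, \eqref{eq:max} rules out $y>q'$. Hence $x<p$, and \eqref{eq:max} gives $p'\leq y<p'+w$. So $N$ starts in $B$. Symmetrically, if $N$ covers $v_q\to v_{q+1}$, then it ends in $B$.\qed
\end{proof}

We now combine the sectors.

\begin{obs}\label{obs:two}
Either some sector is crossed by no path, or at least two sectors are guarded by their barriers.
\end{obs}

\begin{proof}
Suppose not. Then every sector is crossed, and we can fix $m$ sectors that are not guarded by their barriers. Call these sectors \emph{open}. Call a backward ear \emph{clean} if neither of its ends is in the barrier of an open sector. We will build a cycle that contradicts~\eqref{eq:gap}.

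For each sector $[s,s']$, take a path $Q$ that crosses it. If the sector is open, choose $Q$ to avoid its barrier. In a trace that witnesses the crossing, choose $a<b$ with $x_a\geq s'$, $x_b\leq s$ and $b-a$ minimum. The entries strictly between positions $a$ and $b$ lie in $(s,s')$. By~\eqref{eq:disp}, $x_a<s'+k$ and $x_b>s-k$.

Consider the backward ears among $P_{a+1},\dots,P_b$. They cover $C[s,s']$. Their ends have indices in $(s-k,s'+k)$, so by Observation~\ref{obs:pair}(a) and the choice of $Q$ they are clean. The sum of their values $|\delta|$ is $x_a-x_b$ plus the sum of the values $\delta$ of the forward ears among $P_{a+1},\dots,P_b$. Each forward ear has $\delta(P_i)\leq|P_i|$. So the total size of these backward ears is at most
\[
x_a-x_b+|Q|\leq s'-s+3k.
\]
Taking all sectors together, we get a cover by clean ears of total size at most $t+3(m+1)k$.

Among all covers by clean ears of at most this total size, let $\mathcal N$ have the fewest ears. No two ears of $\mathcal N$ share an inner vertex. Otherwise Observation~\ref{obs:merge} would replace them by a single ear, which is clean because its ends are among their ends.

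For each open sector, remove from $\mathcal N$ the ears that lie on a subinterval of its hull $[p,q']$, and add its ears $A$ and $A'$. The result is a cover of total size at most $t+3(m+1)k+2mk$. By Observation~\ref{obs:pair}(b) and (c), no two of its ears share an inner vertex. By (c), in each open sector $A$ is the only ear that covers $v_{p'-1}\to v_{p'}$, and $A'$ is the only ear that covers $v_q\to v_{q+1}$. Hence a minimal subcover contains all $2m$ added ears.

Apply Observation~\ref{obs:cover} to this subcover. The resulting cycle contains the path $C[p',q]$ of every open sector, so its length is at least $mw\geq k$. Its length is at most $3(m+1)k+2mk<t$. This contradicts~\eqref{eq:gap}.\qed
\end{proof}

\begin{obs}\label{obs:decode}
Suppose that $B$ guards a sector. Let $[a,b]$ be a subinterval of another sector such that $b-a\leq k$ and $C[a,b]$ avoids $B$. Then $C[a,b]$ is the lightest path from $v_a$ to $v_b$ in $G-B$.
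\end{obs}

\begin{proof}
We may assume that $a<b$. Let $Q$ be the lightest such path, so that $|Q|\leq b-a\leq k$. Its trace that starts at $a$ ends at some $y\equiv b\pmod t$, and $y\leq a+|Q|\leq b$ by~\eqref{eq:disp}. The interval $[b-t,a]$ contains a translate of the guarded sector by a multiple of $t$. So if $y\leq b-t$, then $Q$ crosses that sector, which is impossible in $G-B$.

Hence $y=b$. It follows that $|Q|=b-a$ and that every ear $P$ of $Q$ has $\delta(P)=|P|$. The trace is therefore increasing, and $Q$ meets $C$ only in $C[a,b]$. Replacing $C[a,b]$ by $Q$ in $C$ gives a long cycle. This cycle cannot be lighter than $C$, so $Q=C[a,b]$.\qed
\end{proof}

We can now prove Lemma~\ref{lem:barrier}. If some sector is crossed by no path, then the empty set guards it. We take $B=B'=\emptyset$ and choose $W$ in another sector. Otherwise, Observation~\ref{obs:two} gives two sectors that are guarded by their barriers. We let $B$ and $B'$ be these barriers, and choose $W$ in the sector of $B'$. In both cases, Observation~\ref{obs:decode} yields the two items of the lemma.\qed

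\section{Recovering a Large Solution in Polynomial Time}

Once $B$ is separated from $B'$, shortest-path computations recover first $B$ and then $W$.

\begin{lemma}\label{lem:poly}
There is a deterministic polynomial-time algorithm \alg{Recover} that takes $(G,k)$ and a partition $(L,R)$ of $V$, and behaves as follows.
\begin{itemize}
\item If it accepts, then $G$ has a long cycle.
\item If $(G,k)$ has an $m$-gap, and the barriers of Lemma~\ref{lem:barrier} satisfy $B\subseteq L$ and $B'\subseteq R$, then it accepts.
\end{itemize}
\end{lemma}

\begin{algorithm}[!ht]
\caption{\alg{Recover}$(G,k,L,R)$}\label{alg:recover}
\begin{algorithmic}[1]
\FORALL{sets $\Pi\subseteq L\times L$ with $|\Pi|\leq2$}
\STATE For each $(a,b)\in\Pi$, compute the lightest path from $a$ to $b$ in $G[L]$, if one exists. Let $X$ be the set of vertices on these paths.
\FORALL{distinct $u,v\in V\setminus X$ such that $G-X$ has a path from $u$ to $v$}
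\STATE Compute the lightest such path $P$.
\STATE\label{step:close} If $P$ has at least $k$ vertices, and $G$ has a path from $v$ to $u$ that avoids the inner vertices of $P$, accept.
\ENDFOR
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

\begin{proof}
See Algorithm~\ref{alg:recover}. The weights have $O(|E|)$ bits, so the running time is polynomial. The two paths in Step~\ref{step:close} form a long cycle, which proves the first item.

For the second item, let $\Pi$ consist of the pairs of ends of the subpaths that form $B$. These subpaths lie in $G[L]$, which is a subgraph of $G-B'$. By Lemma~\ref{lem:barrier}, the algorithm computes $X=B$. When $u$ and $v$ are the ends of $W$, it computes $P=W$. The rest of $C$ then passes the test of Step~\ref{step:close}.\qed
\end{proof}

\section{Choosing the Sets $L$ and $R$}

The partition has to be correct only on $B\cup B'$, which has at most $4w$ vertices. We use the same tools as~\cite{zehavi}, where it has to be correct on $2k$ vertices. A family of partitions $(L,R)$ of $V$ is \emph{$h$-universal} if, for all disjoint $Y,Y'\subseteq V$ with $|Y|+|Y'|\leq h$, some member has $Y\subseteq L$ and $Y'\subseteq R$.

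\begin{lemma}[\cite{nss}]\label{lem:universal}
An $h$-universal family of size $2^hh^{O(\log h)}\log n$ can be constructed deterministically in time $O^*(2^hh^{O(\log h)})$.
\end{lemma}

\begin{obs}\label{obs:partition}
Suppose that $(G,k)$ has an $m$-gap. Then \alg{Recover} accepts some member of every $4w$-universal family. Moreover, with probability at least $1-e^{-10}$, it accepts at least one of $10\cdot16^w$ independent uniformly random partitions.
\end{obs}

\begin{proof}
The first claim follows from Lemma~\ref{lem:poly}. A random partition satisfies $B\subseteq L$ and $B'\subseteq R$ with probability at least $16^{-w}$. So all trials fail with probability at most $(1-16^{-w})^{10\cdot16^w}\leq e^{-10}$.\qed
\end{proof}

\section{Solving LDC with an Algorithm for $k$-Path}

Algorithm~\ref{alg:main} gives the cycles of moderate length to the black box $ALG$, and handles the remaining instances with \alg{Recover}.

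\begin{algorithm}[!ht]
\caption{\alg{LongCycle}$(G,k,m,ALG)$}\label{alg:main}
\begin{algorithmic}[1]
\FORALL{$\ell$ with $k\leq\ell\leq\min\{n,6(m+1)k\}$, and all arcs $(u,v)\in E$}
\STATE If $ALG$ reports a path on exactly $\ell$ vertices from $v$ to $u$, accept.
\ENDFOR
\FORALL{$(L,R)$ in the $4w$-universal family of Lemma~\ref{lem:universal} (or, in the randomized version, among $10\cdot16^w$ random partitions)}
\STATE If \alg{Recover}$(G,k,L,R)$ accepts, accept.
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $ALG$ solve {\sc $k$-Path} with prescribed ends in time $T(G,k)$, and let $m\geq1$ be an integer. Then \alg{LongCycle} solves {\sc LDC} in randomized time
\[
O^*\big(\max\{T(G,6(m+1)k),\,16^{k/m}\}\big),
\]
using only polynomial space besides that of $ALG$. If $ALG$ is deterministic, it solves {\sc LDC} in deterministic time
\[
O^*\big(\max\{T(G,6(m+1)k),\,16^{k/m+o(k/m)}\}\big).
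\]
The polynomials hidden by $O^*$ do not depend on $m$.
\end{theorem}

\begin{proof}
The bounds follow from Lemmas~\ref{lem:poly} and~\ref{lem:universal}, since $w\leq k/m+1$. If $ALG$ is randomized, we repeat each call $O(\log n)$ times and take the majority, so that all answers are correct with probability at least $9/10$. Assume that they are correct. Then the algorithm accepts only if $G$ has a long cycle.

Conversely, suppose that $G$ has a long cycle. If it has one on at most $6(m+1)k$ vertices, the first loop accepts. Otherwise $(G,k)$ has an $m$-gap, and the second loop accepts by Observation~\ref{obs:partition}.\qed
\end{proof}

The second loop does not use $ALG$. If the shortest long cycle has $t\geq12k$ vertices, this loop succeeds for $m=\lfloor t/(6k)\rfloor-1$, in time $O^*(2^{O(k^2/t)})$. (For $t<12k$, that bound already follows from~\cite{zehavi}.) Balancing the two loops gives the following statements. Both hold for deterministic as well as randomized algorithms.

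\begin{corollary}\label{cor:transfer}
Let $\mathcal G$ be any class of digraphs, and let $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item If {\sc $k$-Path} on $\mathcal G$ can be solved in time $O^*(2^{\alpha k})$, then {\sc LDC} on $\mathcal G$ can be solved in time $O^*(2^{18\sqrt\alpha\,k})$. In particular, if {\sc $k$-Path} can be solved in time $(1+\varepsilon)^kn^{O_\varepsilon(1)}$ for every $\varepsilon>0$, then so can {\sc LDC}.
\item If {\sc $k$-Path} on $\mathcal G$ can be solved in time $O^*(2^{\tilde O(k^\beta)})$, then {\sc LDC} on $\mathcal G$ can be solved in time $O^*(2^{\tilde O(k^{2\beta/(1+\beta)})})$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=\lceil\alpha^{-1/2}\rceil$ and $m=\lceil k^{(1-\beta)/(1+\beta)}\rceil$, respectively.\qed
\end{proof}

\section{Solving LDC in Subexponential Time}

We use the following known result. Both algorithms behind it end with a dynamic program over a tree decomposition, in which the ends of the path can be prescribed at no extra cost. Planarity and minors refer to the underlying undirected graph.

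\begin{lemma}[\cite{pattern,mpp}]\label{lem:pattern}
{\sc $k$-Path} can be solved in randomized time $O^*(2^{O(\sqrt k\log^2k)})$ on planar digraphs. For every fixed graph $H$, it can be solved in randomized time $O^*(2^{\tilde O(\sqrt k)})$ on $H$-minor-free digraphs.
\end{lemma}

On planar digraphs, the partitions can be avoided altogether. We recognize a path that runs backwards around $C$ by its winding number. Winding numbers are a classical tool for paths in planar digraphs; see Schrijver~\cite{schrijver}.

\begin{lemma}\label{lem:planar}
There is a deterministic polynomial-time algorithm for planar digraphs that accepts every instance with a $1$-gap, and accepts only if $G$ has a long cycle.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and embedded in the sphere. For each ordered pair of distinct faces $(f,g)$, fix a path from $f$ to $g$ in the dual graph. Let $\omega(e)$ be $1$, $-1$ or $0$, according to whether this path crosses the arc $e$ from left to right, from right to left, or not at all. Extend $\omega$ additively to walks, where an arc traversed against its direction counts negatively. A closed walk has value $0$ if $f$ and $g$ lie in the same component of its complement. A cycle that separates $f$ from $g$ has value $\pm1$, and exchanging $f$ and $g$ changes the sign.

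The algorithm tries all pairs $(f,g)$ and all distinct vertices $u,v$. By dynamic programming, it finds a walk $Q$ from $u$ to $v$ that maximizes $\omega$ among the walks with at most $k-1$ arcs. It extracts from $Q$ a path $P$ from $u$ to $v$, and applies the test of Step~\ref{step:close} of \alg{Recover}. So it accepts only if $G$ has a long cycle.

Now suppose that $(G,k)$ has a $1$-gap, and use the notation of Section~\ref{sec:barrier}. Call a link \emph{short} if it has fewer than $k$ arcs. For a short link $P$, let $\Gamma_P$ be the closed walk that follows $P$ and then returns to its start along $|\delta(P)|$ arcs of $C$, ignoring their direction. We claim that there are faces $f$ and $g$ such that
\begin{equation}\label{eq:faces}
\omega(C)=1,\qquad\text{and}\qquad\omega(\Gamma_P)=0\ \text{ for every short link }P.
\end{equation}

Let $\Delta$ be one of the two closed discs bounded by $C$, and let $O$ be the open disc on the other side. For a short link $P$ drawn in $\Delta$, let $D_P$ be the complement of the component of the sphere minus $\Gamma_P$ that contains $O$. This set is closed and connected, and $\Gamma_P\subseteq D_P\subseteq\Delta$.

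Suppose that $\Gamma_P$ and $\Gamma_{P'}$ are disjoint. Each is connected and touches the boundary of $O$, so $\Gamma_{P'}$ avoids $D_P$, and $\Gamma_P$ avoids $D_{P'}$. The connected set $D_P$ then lies in one component of the complement of $\Gamma_{P'}$. This component contains $\Gamma_P$, so it is the one that contains $O$. Hence $D_P\cap D_{P'}=\emptyset$.

Therefore, if $D_P$ meets $D_{P'}$, then $\Gamma_P$ and $\Gamma_{P'}$ share a vertex. Either this vertex is on $C$, or there is a link with fewer than $2k$ arcs from the start of $P$ to the end of $P'$. In both cases, by~\eqref{eq:disp}, the starts of $P$ and $P'$ are at undirected distance less than $3k$ along $C$.

Divide $C$ into three paths, each with at least $4k$ arcs. Let $F_i$ be the union of the sets $D_P$ over the short links in $\Delta$ that start on the $i$th path. Since the arcs of $C$ are short links, the closed set $F_i$ contains the $i$th path. If $F_1,F_2,F_3$ covered $\Delta$, they would have a common point, by a standard form of Sperner's lemma. We would get three vertices, one on each path, at pairwise distance less than $3k$ along $C$. As $t\geq12k$, they would lie on a subpath of $C$ with fewer than $3k$ arcs. But no such subpath meets all three paths.

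Thus some face $f\subseteq\Delta$ is not contained in any $D_P$, and hence is disjoint from all of them. Choose $g$ in the same way in the other disc. No $\Gamma_P$ separates $f$ from $g$, while $C$ does. After possibly exchanging $f$ and $g$, we have~\eqref{eq:faces}.

Consider these faces, together with $u=v_0$ and $v=v_{k-1}$. Let $Q$ be any walk from $u$ to $v$ with at most $k-1$ arcs. By~\eqref{eq:disp}, its trace that starts at $0$ ends at $k-1-rt$ for some integer $r\geq0$. By~\eqref{eq:faces}, replacing each link of $Q$ by the corresponding walk along $C$ does not change $\omega(Q)$. Hence
\[
\omega(Q)=\omega(C[0,k-1])-r.
\]
The walk chosen by the algorithm therefore has $r=0$. As in Observation~\ref{obs:decode}, its trace is increasing, so it meets $C$ only in $C[0,k-1]$. The extracted path $P$ forms a long cycle with $C[k-1,t]$. This cycle has at least $t$ vertices, so $P$ has at least $k$ vertices, and the algorithm accepts.\qed
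\end{proof}

\begin{theorem}\label{thm:sparse}
{\sc LDC} can be solved in randomized time $O^*(2^{O(\sqrt k\log^2k)})$ on planar digraphs. For every fixed graph $H$, it can be solved in randomized time $O^*(2^{\tilde O(k^{2/3})})$ on $H$-minor-free digraphs.
\end{theorem}

\begin{proof}
For planar digraphs, run the first loop of \alg{LongCycle} with $m=1$ and the algorithm of Lemma~\ref{lem:pattern}. Then run the algorithm of Lemma~\ref{lem:planar}. For $H$-minor-free digraphs, combine Lemma~\ref{lem:pattern} with Corollary~\ref{cor:transfer} for $\beta=1/2$.\qed
\end{proof}

Finally, we return to general digraphs. A running time is \emph{subexponential} if it is $2^{k/s(k)}n^{O(1)}$ for a computable, nondecreasing and unbounded function $s$. Equivalences between such running times and $\mathsf{FPT}=\mathsf{W[1]}$ are studied for other problems in~\cite{exactly}. The reduction from {\sc $k$-Path} to {\sc Clique} below is routine; the new ingredient is Theorem~\ref{thm:main}.

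\begin{theorem}\label{thm:w1}
{\sc LDC} can be solved in deterministic subexponential time if and only if $\mathsf{FPT}=\mathsf{W[1]}$.
\end{theorem}

\begin{proof}
Add to a digraph $G$ a new vertex with arcs to and from all other vertices. The new digraph has a cycle on at least $k+1$ vertices exactly when $G$ has a path on $k$ vertices. By~\cite[Theorem~1.3]{undirected}, a deterministic subexponential algorithm for detecting such a path implies $\mathsf{FPT}=\mathsf{W[1]}$. This proves one direction.

Conversely, suppose that an $r$-clique in an $N$-vertex graph can be detected in time $f(r)N^{O(1)}$, with $f$ computable. We first show how to detect a path on $\ell$ vertices with prescribed ends, for $2\leq r\leq\ell$. Write $\ell=p_1+\dots+p_r$ with $1\leq p_j\leq p:=\lceil\ell/r\rceil$.

The dynamic program with representative families of~\cite{flps} computes, for all $x,y\in V$ and $i\leq p$, a list of at most $\binom\ell i$ paths on $i$ vertices from $x$ to $y$. It takes deterministic time $\binom\ell p^{O(1)}n^{O(1)}$, and it has the following guarantee. If some path on $i$ vertices from $x$ to $y$ avoids a given set of at most $\ell-i$ vertices, then so does a listed one.

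Form an undirected graph whose vertices are the pairs $(j,P)$, where $P$ is a listed path on $p_j$ vertices. For $j=1$ we require the prescribed first vertex, and for $j=r$ the prescribed last vertex. For $j<j'$, join $(j,P)$ to $(j',P')$ if $P$ and $P'$ are disjoint and, in case $j'=j+1$, there is an arc from the end of $P$ to the start of $P'$. An $r$-clique gives the desired path. Conversely, the $r$ consecutive pieces of such a path can be replaced one at a time by listed paths with the same ends, which gives an $r$-clique. Since $\binom\ell p\leq(er)^{\ell/r+1}$, we detect the path in time $f(r)\,r^{O(\ell/r)}n^{O(1)}$.

Given $k$, let $r=r(k)$ be the largest integer in $[2,k]$ such that $f(2),\dots,f(r)$ are computed within $k$ steps and are all at most $k$. If there is none, let $r=2$. This function is nondecreasing, unbounded and computable in time polynomial in $k$. Apply Theorem~\ref{thm:main} with the above algorithm and $m=\lceil r^{1/3}\rceil$. The running time is
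\[
2^{O(mk\log r/r\;+\;k/m)}\,n^{O(1)}=2^{O(k/r(k)^{1/3})}\,n^{O(1)},
\]
which is subexponential.\qed
\end{proof}

\end{document}
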